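\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newtheorem{assm}{Assumption}

\newcommand{\Lop}{{\mathcal L}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CI}{{\mathcal I}}
\newcommand{\intI}{\operatorname{int} {\mathcal I}}
\newcommand{\half}{{\frac{1}{2}}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\str}{{\mathbb S}}
\newcommand{\of}{\overline{f}}
\newcommand{\og}{\overline{g}}
\newcommand{\oi}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\fin}{\mbox{}\hfill$\Box$}

\begin{document}

\title{\sc On Balanced Lines and the Optimal Stopping of a
One-dimensional Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a weak solution to the stochastic differential equation
\begin{equation}
dX_t = b(X_t) \, dt + \sigma (X_t) \, dW_t , \label{SDE}
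\end{equation}
with measurable coefficients, in an interval whose endpoints are
inaccessible or absorbing. We study the maximisation of
\begin{equation}
\e_x \left[ \exp \left( - \int_0^\tau r(X_t) \, dt \right) f(X_\tau)
{\bf 1}_{\{ \tau < \infty \}} \right] \label{PI}
\end{equation}
over stopping times $\tau$, where $f \geq 0$ is any Borel function.
Lamberton and Zervos determined when the value function is finite,
characterised it as the unique solution to a variational inequality
with explicit boundary conditions, and constructed optimal and
$\varepsilon$-optimal stopping times. We give a short proof of these
results in their full generality. In suitable coordinates, the
intermediate value theorem provides a line that lies above the reward
and comes arbitrarily close to it on both sides of the starting point.
The results then follow from optional stopping and elementary
properties of concave functions. The proof needs neither dynamic
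programming nor the theory of excessive functions, and it treats all
combinations of boundary types at once.
\end{abstract}

\section{Introduction}

We consider the diffusion (\ref{SDE}) in an interval $\CI$ with
endpoints $\alpha < \beta$, and we write $v(x)$ for the supremum of
(\ref{PI}). We denote by $\varphi$ and $\psi$ the decreasing and the
increasing fundamental solutions to
\begin{equation}
\Lop w \equiv \half \sigma^2 w'' + bw' - rw = 0 . \label{ODE}
\end{equation}

The main result of Lamberton and Zervos~\cite[Theorems~12
and~13]{LZ} solves this problem for rewards that are merely
measurable. It states that $v$ is finite exactly when $f$ is locally
bounded and grows no faster than $\varphi$ at $\alpha$ and $\psi$ at
$\beta$. In that case, $v$ is the only distributional solution to
\begin{equation}
\max \bigl\{ \Lop v , \ \of - v \bigr\} = 0 \label{VI}
\end{equation}
that has the same growth as $f$ at the endpoints, where $\of$ is the
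upper semicontinuous envelope of $f$. It also identifies $v$ as the
lower envelope of the majorants $A\varphi + B\psi$ of $f$, and it
provides optimal or $\varepsilon$-optimal stopping times when
$f = \of$. The proof in \cite{LZ} goes through a representation of
the potentials of additive functionals, a Dynkin formula for
differences of convex functions, a characterisation of excessive
functions, and a construction for pasting weak solutions.

Our proof uses none of these. We set
\[
h = \varphi + \psi , \qquad s = \psi / h \qquad \text{and} \qquad
g = f / h ,
\]
and we call any affine function of $s$ a line. The function $s$ maps
$[\alpha, \beta]$ onto $[0,1]$ whatever the nature of the endpoints,
and the conditions on $f$ say just that $g$ is bounded. Given $x$, the
intermediate value theorem yields a line $\ell$ such that
\begin{equation}
\inf_{[\alpha, x]} (\ell - g) = \inf_{[x, \beta]} (\ell - g) = 0 .
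\label{bal}
\end{equation}
Since $\ell \geq g$, no stopping time earns more than $h(x) \ell (x)$.
Since both infima vanish, exit times from intervals earn as nearly
this amount as we wish. Thus, $v(x) = h(x) \ell (x)$. If
$v(x) > \of (x)$, then (\ref{bal}) remains true for the same line when
$x$ is moved slightly, so $\Lop v = 0$ near $x$. The rest follows
quickly from these observations.

Several of the ingredients are well known. Dynkin and
Yushkevich~\cite{DY} described the value function for absorbed
Brownian motion as a concave majorant. Dayanik and Karatzas~\cite{DK}
and Dayanik~\cite{Da} extended this description to general diffusions
and to random discounting. Coordinates such as $h$ and $s$ come from
a change of measure by a positive solution to (\ref{ODE}), as in
\c{C}etin~\cite{Ce}. The proof in \cite{DK} derives the concavity of
the value function by concatenating $\varepsilon$-optimal rules, which
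is the step justified in the appendix of \cite{LZ}. It considers
absorbing and natural boundaries in turn, and it needs a further
argument, for continuous rewards, to obtain an optimal stopping time.
Here, $v/h$ is concave because it is an infimum of lines, and all of
the statements on stopping times come from the single identity
(\ref{gap}).

The work closest to ours is that of Beibel and Lerche~\cite{BL1, BL2}
and of Helmes and Stockbridge~\cite{HS}. The idea of equalising two
suprema, one on each side of the starting point, is due to Beibel and
Lerche, who apply it to the ratios
$f / (\kappa \psi + (1-\kappa) \varphi)$ (see also Christensen and
Irle~\cite{CI}). A suitable $\kappa \in \oi{0,1}$ need not exist, so
their method splits into several cases. Helmes and Stockbridge embed
the problem in a linear program over measures, and they prove strong
duality between two-point hitting rules and a restricted dual program.
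Lemma~\ref{lem:bal} is a duality statement of this kind. A different
local geometric argument, for continuous rewards on a compact interval
and nonlinear expectations, is given by Kosmala and
Moriarty~\cite{KM}. What we add is the observation that the additive
condition (\ref{bal}) can always be met, with no cases to distinguish
and no need for semicontinuity or for extrema to be attained, and that
the whole theorem of \cite{LZ} follows from it.

We refer to \cite{LZ} by the numbering of its arXiv version. Three of
the statements there need a small correction at absorbing endpoints,
as we explain in Remark~\ref{rem:comp}. We do not revisit the results
of \cite{LZ} on potentials, which have their own interest.

Section~\ref{sec:form} sets out the problem and the classical facts
that we use. Section~\ref{sec:prelim} expresses expected rewards and
the operator $\Lop$ in the new coordinates, and Section~\ref{sec:bal}
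studies (\ref{bal}). The main theorems are proved in
Section~\ref{sec:sol}. Section~\ref{sec:ex} contains two examples on
absorbing endpoints.

\section{The diffusion and the stopping problem}
\label{sec:form}

We fix $-\infty \leq \alpha < \beta \leq \infty$, we write
$\intI = \oi{\alpha, \beta}$, and we view $[\alpha, \beta]$ as a
compact subset of the extended real line. Our assumptions are those of
\cite{LZ}.

\begin{assm} {\rm
The coefficients $b, \sigma : \intI \rightarrow \R$ are Borel
functions, $\sigma^2 > 0$, and $(1 + |b|) / \sigma^2$ is locally
integrable in $\intI$.
} \fin \end{assm}
For each initial condition $x$, (\ref{SDE}) then has a weak solution
$\str_x$, unique in law, up to the time at which $X$ reaches an
endpoint (see Karatzas and Shreve~\cite[Section~5.5]{KS}). An endpoint
that is reached with positive probability is absorbing, and it belongs
to $\CI$. Otherwise, it is inaccessible, and it does not belong to
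$\CI$. The process $X$ is continuous and $\CI$-valued, and we write
$T_y = \inf \{ t \geq 0 \mid X_t = y \} \in [0, \infty]$ for
$y \in [\alpha, \beta]$.

\begin{assm} {\rm
The functions $f, r : \CI \rightarrow \R_+$ are Borel, $r \geq r_0$
for a constant $r_0 > 0$, and $r / \sigma^2$ is locally integrable in
$\intI$.
} \fin \end{assm}
We set $\Lambda_t = \int_0^t r(X_u) \, du$, and we agree that any
quantity discounted by $e^{-\Lambda_\tau}$ is 0 on
$\{ \tau = \infty \}$. The value function is
\[
v(x) = \sup_{(\str_x, \tau)} J(\str_x, \tau) , \quad \text{where}
\quad J(\str_x, \tau) = \e_x \bigl[ e^{-\Lambda_\tau} f(X_\tau) \bigr]
\]
and the supremum is over all weak solutions and all stopping times of
their filtrations. Clearly, $v \geq f$, with equality at an absorbing
endpoint.

We use the following classical facts (see Borodin and
Salminen~\cite[Section~II.1]{BS} or It\^{o} and
McKean~\cite[Chapter~4]{IM}). There are functions
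$\varphi, \psi : \intI \rightarrow \oi{0, \infty}$, respectively
decreasing and increasing, such that $\e_x [ e^{-\Lambda_{T_y}} ]$
equals $\varphi (x) / \varphi (y)$ if $y < x$ and $\psi (x) / \psi (y)$
if $y > x$. They are $C^1$ with locally absolutely continuous
derivatives, they solve (\ref{ODE}) almost everywhere, and
\begin{equation}
\varphi \psi' - \varphi' \psi = Cp' , \qquad
\lim_{y \downarrow \alpha} \frac{\psi (y)}{\varphi (y)} =
\lim_{y \uparrow \beta} \frac{\varphi (y)}{\psi (y)} = 0 .
\label{facts}
\end{equation}
Here, $C > 0$ is a constant and $p$ is the scale function, so $p' > 0$
is locally absolutely continuous and $p'' = -2bp' / \sigma^2$. By
It\^{o}'s formula, $e^{-\Lambda} \varphi (X)$ and
$e^{-\Lambda} \psi (X)$ are local martingales when stopped on leaving
a compact subinterval of $\intI$.

We extend $\varphi$ and $\psi$ to the endpoints by their monotone
limits, and we set $1 / \infty = 0$. As in \cite{LZ}, an upper limit
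involving $f$ takes account of the limit point itself whenever that
point is in $\CI$. With this convention, we define
$\of (x) = \limsup_{y \rightarrow x} f(y)$ for $x \in \intI$,
$\of = f$ at absorbing endpoints,
\[
L_\alpha = \limsup_{y \downarrow \alpha} \frac{f(y)}{\varphi (y)}
\quad \text{and} \quad
L_\beta = \limsup_{y \uparrow \beta} \frac{f(y)}{\psi (y)} .
\]
All other limits at the endpoints are taken from within $\intI$.

\section{Preliminary results}
\label{sec:prelim}

Let $h = \varphi + \psi$ and $s = \psi / h$. By (\ref{facts}),
$s' = Cp' / h^2 > 0$, and $s$ extends to an increasing homeomorphism
of $[\alpha, \beta]$ onto $[0,1]$. Also, $1/h$ is real-valued and
continuous on $[\alpha, \beta]$. A {\em line\/} is a function
\[
\ell = A (1-s) + Bs , \quad A, B \in \R ,
\]
on $[\alpha, \beta]$. Thus, $h \ell = A \varphi + B \psi$ in $\intI$.
A function is {\em $s$-concave\/} if it has the form $F \circ s$ with
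$F$ concave.

We set $f = 0$ at inaccessible endpoints, we define $g = f/h$ on
$[\alpha, \beta]$, and we denote by $\og$ the upper semicontinuous
envelope of $g$ on this compact interval. Since $h / \varphi$ tends to
1 at $\alpha$ and $h / \psi$ tends to 1 at $\beta$,
\begin{equation}
\og = \of / h \ \text{ in } \intI , \qquad \og (\alpha) = L_\alpha
\qquad \text{and} \qquad \og (\beta) = L_\beta . \label{gbar}
\end{equation}
Throughout, ``$\ell \geq g$'' means that the inequality holds on all
of $[\alpha, \beta]$.

The first lemma contains all of the probability in the proof.

\begin{lem} \label{lem:prob}
Let $x \in \intI$, let $\str_x$ be a weak solution, and let $\ell$ be
a line.

\noindent {\rm (I)}
If $\alpha \leq c \leq x \leq d \leq \beta$ and $\lambda \in [0,1]$ is
such that $s(x) = \lambda s(c) + (1-\lambda) s(d)$, then
\begin{equation}
\ell (x) - \frac{J(\str_x, T_c \wedge T_d)}{h(x)} =
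\lambda \, (\ell - g)(c) + (1-\lambda) \, (\ell - g)(d) . \label{gap}
\end{equation}

\noindent {\rm (II)}
If $\ell \geq g$, then $J(\str_x, \tau) \leq h(x) \ell (x)$ for every
stopping time $\tau$.
\end{lem}
{\bf Proof.}
Part~(I) is trivial if $x \in \{ c, d \}$, so we suppose that
$c < x < d$. We choose $c_n \downarrow c$ and $d_n \uparrow d$ with
$c < c_n < x < d_n < d$. Then $T_{c_n} \uparrow T_c$ and
$T_{d_n} \uparrow T_d$ because $X$ is continuous. For any line $k$,
the process $e^{-\Lambda} (hk)(X)$ stopped at $T_{c_n} \wedge T_{d_n}$
is a bounded martingale. As $r \geq r_0$, it tends to 0 on the event
where it is never stopped. Hence, for any stopping time $\tau$,
\begin{equation}
\e_x \bigl[ e^{-\Lambda_{\tau_n}} (hk)(X_{\tau_n}) \bigr] = h(x) k(x) ,
\quad \text{where } \tau_n = \tau \wedge T_{c_n} \wedge T_{d_n} .
\label{mart}
\end{equation}
We take $\tau = \infty$, with $k = s(d_n) - s$ and then with
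$k = s - s(c_n)$. We divide by $(hk)(c_n)$ and by $(hk)(d_n)$,
respectively, and we let $n \rightarrow \infty$ to obtain
\begin{equation}
\e_x \bigl[ e^{-\Lambda_{T_c}} {\bf 1}_{\{ T_c < T_d \}} \bigr]
= \lambda \frac{h(x)}{h(c)} , \qquad
\e_x \bigl[ e^{-\Lambda_{T_d}} {\bf 1}_{\{ T_d < T_c \}} \bigr]
= (1-\lambda) \frac{h(x)}{h(d)} . \label{exit}
\end{equation}
Bounded convergence applies here because $T_c \neq T_d$ unless both
are infinite, in which case the discount factors tend to 0. It follows
that
\[
J(\str_x, T_c \wedge T_d) = h(x) \bigl[ \lambda g(c) + (1-\lambda)
g(d) \bigr] .
\]
This is (\ref{gap}), since
$\ell (x) = \lambda \ell (c) + (1-\lambda) \ell (d)$.

For (II), we take $c = \alpha$, $d = \beta$ and $k = \ell \geq 0$ in
(\ref{mart}). By Fatou's lemma, it is enough to check that, almost
surely,
\[
\liminf_{n \rightarrow \infty} e^{-\Lambda_{\tau_n}}
(h\ell)(X_{\tau_n}) \geq e^{-\Lambda_\tau} f(X_\tau) .
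\]
This is clear if $\tau = \infty$. It is also clear if
$\tau < T_\alpha \wedge T_\beta$, for then $\tau_n = \tau$ eventually.
On $\{ T_\alpha \leq \tau < \infty \}$, we have $\tau_n = T_{c_n}$
eventually. If $h(\alpha) < \infty$, then the left-hand side is
$e^{-\Lambda_{T_\alpha}} h(\alpha) \ell (\alpha) \geq
e^{-\Lambda_\tau} f(\alpha)$. If $h(\alpha) = \infty$, then the
right-hand side vanishes almost surely on this event by (\ref{exit}).
The event $\{ T_\beta \leq \tau < \infty \}$ is symmetric.
\fin
\vspace{5mm}

If $w$ is the difference of two convex functions, with left derivative
$w_-'$ and second distributional derivative $w''$, then $\Lop w$
stands for the measure
\[
\Lop w (dx) = \half \sigma^2 (x) \, w''(dx) + \bigl[ b(x) w_-'(x)
- r(x) w(x) \bigr] \, dx .
\]
The next lemma is a standard change of variables. The same computation
appears, with $\varphi$ in place of $h$, in the proof of
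\cite[Corollary~10]{LZ}.

\begin{lem} \label{lem:calc}
Let $w$ be a real-valued function on an open interval
$U \subseteq \intI$. Then $w/h$ is $s$-concave if and only if $w$ is
the difference of two convex functions and $-\Lop w$ is a positive
measure. In this case, $w/h$ agrees with a line in $U$ if and only if
$\Lop w = 0$ in $U$.
\end{lem}
{\bf Proof.}
Write $w/h = F \circ s$. Under either hypothesis, both $w$ and $F$ are
locally Lipschitz with left-continuous left derivatives, and
\[
q := F_-' \circ s = \frac{h w_-' - h' w}{Cp'} .
\]
The functions $h$, $h'$, $w$ and $p'$ are locally absolutely
continuous, and $h, p' > 0$. Therefore, $q$ has locally finite
variation if and only if $w_-'$ does, that is, if and only if $w$ is
the difference of two convex functions. In particular, this is so when
$F$ is concave. The product rule and the identities
$p'' = -2bp' / \sigma^2$ and $\Lop h = 0$ now give
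\[
Cp' \, dq = h \, w''(dx) - h'' w \, dx + \frac{2b}{\sigma^2}
\bigl( h w_-' - h' w \bigr) \, dx = \frac{2h}{\sigma^2} \, \Lop w (dx) .
\]
The lemma follows because $F$ is concave (resp., affine) exactly when
$q$ is non-increasing (resp., constant).
\fin

\section{Balanced lines}
\label{sec:bal}

In this section, we assume that $g$ is bounded. We say that a line
$\ell$ is {\em balanced\/} at $x \in \intI$ if it satisfies
(\ref{bal}). Such a line satisfies $\ell \geq g$.

\begin{lem} \label{lem:bal}
At every $x \in \intI$, there is a balanced line. If $\ell$ is any
line balanced at $x$, then $v(x) = h(x) \ell (x)$.
\end{lem}
{\bf Proof.}
For a slope $m \in \R$, we define
\[
M_- (m) = \sup_{[\alpha, x]} \bigl\{ g - m [s - s(x)] \bigr\}
\quad \text{and} \quad
M_+ (m) = \sup_{[x, \beta]} \bigl\{ g - m [s - s(x)] \bigr\} .
\]
Both functions are Lipschitz continuous because $|s - s(x)| \leq 1$.
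If $m \geq 0$, then $M_- (m) \geq m s(x)$ and $M_+ (m) \leq \sup g$.
Hence, $M_- > M_+$ for large positive $m$, and, symmetrically,
$M_- < M_+$ for large negative $m$. There is therefore an $m$ with
$M_- (m) = M_+ (m)$, and the line $M_+ (m) + m [s - s(x)]$ is balanced
at $x$.

If $\ell$ is balanced at $x$, then $v(x) \leq h(x) \ell (x)$ by
Lemma~\ref{lem:prob}.(II). Equality holds because (\ref{bal}) allows
us to make the right-hand side of (\ref{gap}) arbitrarily small.
\fin

\begin{lem} \label{lem:u}
The function $u$ defined on $[\alpha, \beta]$ by
\[
u(x) = \inf \{ \ell (x) \mid \ \ell \text{ is a line and }
\ell \geq g \}
\]
has the following properties.

\noindent {\rm (I)}
In $\intI$, the infimum is attained and $v = hu$.

\noindent {\rm (II)}
It is continuous and $s$-concave, and $u \geq \og$, with equality at
$\alpha$ and $\beta$.

\noindent {\rm (III)}
If $\alpha \leq c < d \leq \beta$ and $u > \og$ in $\oi{c,d}$, then
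$u$ agrees on $[c,d]$ with a line $\ell \geq g$.
\end{lem}
{\bf Proof.}
Part~(I) is immediate from Lemmas~\ref{lem:prob}.(II)
and~\ref{lem:bal}.

As an infimum of lines, $u$ is $s$-concave and upper semicontinuous,
and $0 \leq u \leq \sup g$. A finite concave function on $[0,1]$ is
lower semicontinuous, so $u$ is continuous. Hence, $u \geq g$ implies
that $u \geq \og$. If $A > \og (\alpha)$, then $g < A$ near $\alpha$,
so $A + Ks \geq g$ for all large $K$, and $u(\alpha) \leq A$. Thus,
$u(\alpha) = \og (\alpha)$. The same argument applies at $\beta$,
which proves (II).

For (III), let $\ell$ be balanced at a point $x \in \oi{c,d}$. Since
$\ell (x) = u(x) > \og (x)$, the function $\ell - g$ is bounded away
from 0 in an open interval $U \subseteq \oi{c,d}$ containing $x$. The
points of $U$ therefore play no part in either infimum in (\ref{bal}).
It follows that $\ell$ is balanced at every point of $U$, and
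$u = \ell$ in $U$ by Lemma~\ref{lem:bal}. A locally affine function on
an interval is affine, so $u = \ell$ in $\oi{c,d}$, and on $[c,d]$ by
continuity.
\fin

\section{The solution to the stopping problem}
\label{sec:sol}

We understand (\ref{VI}) in the sense of \cite[Definition~1]{LZ}.

\begin{defn} \label{def:VI} {\rm
A function $w : \intI \rightarrow \R_+$ solves (\ref{VI}) if it is the
difference of two convex functions, $w \geq f$, and $-\Lop w$ is a
positive measure that vanishes on the open set
$\{ x \in \intI \mid w(x) > \of (x) \}$.
} \fin \end{defn}

\begin{thm} \label{thm:1}
For the problem of Section~\ref{sec:form}, the following hold.

\noindent {\rm (I)}
If
\begin{equation}
\of \text{ is real-valued} , \quad L_\alpha < \infty \quad \text{and}
\quad L_\beta < \infty , \label{growth}
\end{equation}
then $v$ is real-valued on $\CI$. Otherwise, $v = \infty$ throughout
$\intI$.

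\noindent {\rm (II)}
Under (\ref{growth}), $v$ solves (\ref{VI}) in $\intI$, it equals $f$
at absorbing endpoints,
\begin{equation}
\lim_{y \downarrow \alpha} \frac{v(y)}{\varphi (y)} = L_\alpha
\quad \text{and} \quad
\lim_{y \uparrow \beta} \frac{v(y)}{\psi (y)} = L_\beta . \label{BC}
\end{equation}

\noindent {\rm (III)}
Assume (\ref{growth}) and $f = \of$. Let $x \in \intI$, let $\str_x$
be any weak solution, and let $\alpha_n < x < \beta_n$ be points of
$\CI$ such that
\[
\alpha_n \rightarrow \alpha , \quad \beta_n \rightarrow \beta , \quad
\frac{f(\alpha_n)}{\varphi (\alpha_n)} \rightarrow L_\alpha \quad
\text{and} \quad \frac{f(\beta_n)}{\psi (\beta_n)} \rightarrow L_\beta .
\]
If $\tau^\star = \inf \{ t \geq 0 \mid v(X_t) = f(X_t) \}$, then
\begin{equation}
v(x) = \lim_{n \rightarrow \infty} J(\str_x, \tau^\star \wedge
T_{\alpha_n} \wedge T_{\beta_n}) . \label{eps}
\end{equation}
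Moreover, $v(x) = J(\str_x, \tau^\star)$ provided that
\begin{equation}
\begin{gathered}
L_\alpha = 0 \text{ if } \alpha \text{ is inaccessible} , \quad
f(\alpha) = \limsup_{y \downarrow \alpha} f(y) \text{ if } \alpha
\text{ is absorbing} , \\
L_\beta = 0 \text{ if } \beta \text{ is inaccessible} , \quad
f(\beta) = \limsup_{y \uparrow \beta} f(y) \text{ if } \beta
\text{ is absorbing} .
\end{gathered} \label{opt}
\end{equation}
\end{thm}
{\bf Proof.}
{\em Proof of} (I).
By (\ref{gbar}), condition (\ref{growth}) says that $\og$ is finite
everywhere. Since $[\alpha, \beta]$ is compact, this holds exactly
when $g$ is bounded, and then $v$ is finite by Lemma~\ref{lem:bal}.
For the converse, we apply (\ref{gap}) with $\ell = 0$. If $y \leq x$,
then we take $(c,d) = (y, \beta)$, for which $\lambda \geq 1 - s(x)$.
If $y \geq x$, then we take $(c,d) = (\alpha, y)$, for which
$1 - \lambda \geq s(x)$. This gives
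\[
v(x) \geq \min \{ \varphi (x) , \psi (x) \} \, g(y) \quad
\text{for all } x \in \intI \text{ and } y \in [\alpha, \beta] ,
\]
so $v(x) = \infty$ if $g$ is unbounded.

{\em Proof of} (II).
In $\intI$, the function $v/h = u$ is $s$-concave, and it agrees with
a line in each component of the open set
$\{ v > \of \} = \{ u > \og \}$, by Lemma~\ref{lem:u}. Hence, $v$
solves (\ref{VI}) by Lemma~\ref{lem:calc}. The limits (\ref{BC})
follow from Lemma~\ref{lem:u}.(II) and (\ref{gbar}) because
$v / \varphi = u / (1-s)$ and $v / \psi = u / s$. We have already
noted that $v = f$ at absorbing endpoints.

{\em Proof of} (III).
If $v(x) = f(x)$, then $\tau^\star = 0$ and there is nothing to prove.
Otherwise, let $\oi{c,d}$ be the component of $\{ v > f \} =
\{ v > \of \}$ that contains $x$. By the continuity of $X$,
\[
\tau^\star = T_c \wedge T_d \quad \text{and} \quad
\tau^\star \wedge T_{\alpha_n} \wedge T_{\beta_n} =
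T_{c \vee \alpha_n} \wedge T_{d \wedge \beta_n} .
\]
Since $u$ agrees with a line on $[c,d]$, (\ref{gap}) shows that
\begin{equation}
0 \leq v(x) - J(\str_x, T_y \wedge T_z) \leq h(x) \max \bigl\{
(u-g)(y) , \, (u-g)(z) \bigr\} \label{loss}
\end{equation}
for all $y \in [c,x]$ and $z \in [x,d]$. If $c > \alpha$, then
$(u-g)(c) = 0$ and $c \vee \alpha_n = c$ eventually. If $c = \alpha$,
then $c \vee \alpha_n = \alpha_n$, and both $u(\alpha_n)$ and
$g(\alpha_n)$ tend to $L_\alpha$. In either case,
$(u-g)(c \vee \alpha_n) \rightarrow 0$. Likewise,
$(u-g)(d \wedge \beta_n) \rightarrow 0$, and (\ref{eps}) follows from
(\ref{loss}).

Finally, (\ref{opt}) and the continuity of $1/h$ imply that $g = \og$
at $\alpha$ and $\beta$. Then $u - g$ vanishes at $c$ and $d$ even if
these are endpoints, and (\ref{loss}) with $(y,z) = (c,d)$ gives
$v(x) = J(\str_x, \tau^\star)$.
\fin
\vspace{5mm}

We turn to the verification theorem. Recall that $g(\alpha)$ is
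$f(\alpha) / \varphi (\alpha)$ if $\alpha$ is absorbing and 0
otherwise. Similarly, $g(\beta)$ is $f(\beta) / \psi (\beta)$ or 0.

\begin{thm} \label{thm:2}
Under (\ref{growth}), the following hold.

\noindent {\rm (I)}
Let $w : \intI \rightarrow \R_+$ be a difference of two convex
functions such that $-\Lop w$ is a positive measure, $w \geq f$ in
$\intI$,
\begin{equation}
\liminf_{y \downarrow \alpha} \frac{w(y)}{\varphi (y)} \geq g(\alpha)
\quad \text{and} \quad
\liminf_{y \uparrow \beta} \frac{w(y)}{\psi (y)} \geq g(\beta) .
\label{ends}
\end{equation}
Then $v \leq w$ in $\intI$.

\noindent {\rm (II)}
If $w$ solves (\ref{VI}),
\[
\limsup_{y \downarrow \alpha} \frac{w(y)}{\varphi (y)} = L_\alpha
\quad \text{and} \quad
\limsup_{y \uparrow \beta} \frac{w(y)}{\psi (y)} = L_\beta ,
\]
then $v = w$ in $\intI$.

\noindent {\rm (III)}
For every $x \in \intI$,
\begin{equation}
v(x) = \min \bigl\{ A \varphi (x) + B \psi (x) \mid \
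A \geq g(\alpha) , \ B \geq g(\beta) , \
A \varphi + B \psi \geq f \text{ in } \intI \bigr\} . \label{LP}
\end{equation}
If $v > \of$ in an interval $\oi{c,d}$, then there are constants
$A, B \geq 0$ such that $v = A \varphi + B \psi$ in $\oi{c,d}$ and
$A \varphi + B \psi \geq f$ in $\intI$.
\end{thm}
{\bf Proof.}
{\em Proof of} (I).
By Lemma~\ref{lem:calc}, $w/h$ is $s$-concave. Given $x \in \intI$,
there is therefore a line $\ell$ with $\ell \geq w/h \geq g$ in
$\intI$ and $\ell (x) = w(x) / h(x)$. By (\ref{ends}), $\ell \geq g$
at the endpoints too, so $v(x) \leq w(x)$ by
Lemma~\ref{lem:prob}.(II).

{\em Proof of} (II).
The $s$-concave function $\tilde{w} = w/h$ has limits at $\alpha$ and
$\beta$, which must be $L_\alpha = u(\alpha)$ and $L_\beta = u(\beta)$.
We extend it to $[\alpha, \beta]$ by continuity. Since $u \geq g$,
(\ref{ends}) holds, and $\tilde{w} \geq u$ by (I). Suppose that the
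open set $\{ \tilde{w} > u \} \subseteq \intI$ has a component
$\oi{c,d}$. In this interval, $w > v \geq \of$, so $\Lop w = 0$ and
$\tilde{w}$ agrees with a line. This line equals $u$ at $c$ and $d$.
The $s$-concavity of $u$ then gives $u \geq \tilde{w}$ in $\oi{c,d}$,
which is a contradiction.

{\em Proof of} (III).
The three constraints in (\ref{LP}) say precisely that
$A(1-s) + Bs \geq g$. The two claims are thus parts (I) and (III) of
Lemma~\ref{lem:u}.
\fin

\begin{rem} \label{rem:comp} {\rm
Theorems~\ref{thm:1} and~\ref{thm:2} are Theorems~12 and~13 of
\cite{LZ}. We have dropped the further restrictions on $(\alpha_n)$,
$(\beta_n)$ in Theorem~12.(III) and the upper bounds on the growth of
$w$ in Theorem~13.(I), which are not needed. The only other
differences concern absorbing endpoints.

First, Theorem~12.(I) asserts that $v = \infty$ on all of $\CI$ when
(\ref{growth}) fails. This should read $\intI$, as it does in
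\cite[Lemma~4]{LZ}, because $v = f$ at an absorbing endpoint.

Second, Theorem~13.(I) omits (\ref{ends}), and Theorem~13.(III) has
$A, B \geq 0$ in place of the first two constraints in (\ref{LP}).
This makes no difference at an inaccessible endpoint. At an absorbing
one, our conditions require the majorant to dominate the reward at the
endpoint itself, and both statements are false without them (see
Example~\ref{ex:1}). No valid case is lost. Indeed, (\ref{BC}) shows
that every $w \geq v$ satisfies (\ref{ends}). In particular, every
$A \varphi + B \psi \geq v$ has $A \geq g(\alpha)$ and
$B \geq g(\beta)$.
} \fin \end{rem}

\section{Examples}
\label{sec:ex}

In both examples, $\CI = [0, \infty\mathclose{[}$ and $X$ is a
standard Brownian motion absorbed at 0. The first one shows that the
endpoint conditions in Theorem~\ref{thm:2} cannot be removed.

\begin{exa} \label{ex:1} {\rm
Let $r = \half$ and $f = {\bf 1}_{\{ 0 \}}$. Then
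$\varphi (x) = e^{-x}$ and $v(x) = \e_x [ e^{-T_0 / 2} ] = e^{-x}$.
The function $w = 0$, which corresponds to $A = B = 0$, satisfies
$\Lop w = 0$ and $w \geq f$ in $\intI$, and yet $w < v$.
} \fin \end{exa}

The second one explains why Lemma~\ref{lem:prob} allows $h$ to be
infinite at an absorbing endpoint, a possibility that is not
considered in \cite{LZ}.

\begin{exa} {\rm
Let $r(0) = \half$ and $r(x) = \half + x^{-2}$ for $x > 0$. Both
assumptions hold, and $\varphi (x) = (1 + x^{-1}) e^{-x}$, so
$h(0) = \infty$. By (\ref{exit}), $\Lambda_{T_0} = \infty$ almost
surely. A reward placed at 0 is therefore worthless from any starting
point $x > 0$, in agreement with the value $g(0) = 0$.
} \fin \end{exa}

\begin{thebibliography}{99}

\bibitem{BL1}
{\sc M. Beibel and H.\,R. Lerche} (1997),
A new look at optimal stopping problems related to mathematical
finance, {\em Statistica Sinica} {\bf 7}, 93--108.

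\bibitem{BL2}
{\sc M. Beibel and H.\,R. Lerche} (2001),
A note on optimal stopping of regular diffusions under random
discounting, {\em Theory of Probability and its Applications}
{\bf 45}, 547--557.

\bibitem{BS}
{\sc A.\,N. Borodin and P. Salminen} (2002),
{\em Handbook of Brownian Motion: Facts and Formulae}, 2nd edition,
Birkh\"{a}user.

\bibitem{Ce}
{\sc U. \c{C}etin} (2018),
Integral representation of subharmonic functions and optimal stopping
with random discounting, arXiv:1809.08029.

\bibitem{CI}
{\sc S. Christensen and A. Irle} (2011),
A harmonic function technique for the optimal stopping of diffusions,
{\em Stochastics} {\bf 83}, 347--363.

\bibitem{Da}
{\sc S. Dayanik} (2008),
Optimal stopping of linear diffusions with random discounting,
{\em Mathematics of Operations Research} {\bf 33}, 645--661.

\bibitem{DK}
{\sc S. Dayanik and I. Karatzas} (2003),
On the optimal stopping problem for one-dimensional diffusions,
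{\em Stochastic Processes and their Applications} {\bf 107}, 173--212.

\bibitem{DY}
{\sc E.\,B. Dynkin and A.\,A. Yushkevich} (1969),
{\em Markov Processes: Theorems and Problems}, Plenum Press.

\bibitem{HS}
{\sc K. Helmes and R.\,H. Stockbridge} (2010),
Construction of the value function and optimal rules in optimal
stopping of one-dimensional diffusions,
{\em Advances in Applied Probability} {\bf 42}, 158--182.

\bibitem{IM}
{\sc K. It\^{o} and H.\,P. McKean} (1965),
{\em Diffusion Processes and their Sample Paths}, Springer.

\bibitem{KS}
{\sc I. Karatzas and S.\,E. Shreve} (1988),
{\em Brownian Motion and Stochastic Calculus}, Springer.

\bibitem{KM}
{\sc T. Kosmala and J. Moriarty} (2023),
Optimal stopping with nonlinear expectation: geometric and algorithmic
solutions, arXiv:2306.17623.

\bibitem{LZ}
{\sc D. Lamberton and M. Zervos} (2013),
On the optimal stopping of a one-dimensional diffusion,
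{\em Electronic Journal of Probability} {\bf 18}, no.~34, 1--49;
arXiv:1207.5491.

\end{thebibliography}

\end{document}
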